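\documentclass[11pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Even permutations and the acyclic system conjecture]
{The even permutations of four symbols form a non-realizable acyclic system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The \emph{acyclic system conjecture} of Ardila and Ceballos was disproved by
Santos in $\Delta_4\times\Delta_3$, and later by Oh in $\Delta_3\times\Delta_3$.
We give a shorter disproof. Our counter-example consists of the twelve even
permutations of four symbols, one on each oriented edge of a tetrahedron. By a
parity argument, no simplex compatible with it contains the barycenter of
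$\Delta_3\times\Delta_3$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A triangulation of $\Delta_{n-1}\times\Delta_{d-1}$ without new vertices selects
a diagonal in each square face. These diagonals are recorded by a \emph{system of
permutations}: one ordering of $[n]=\{1,\dots,n\}$ for each oriented edge of
$\Delta_{d-1}$. While working on the spread-out simplices conjecture
of~\cite{ArBi}, Ardila and Ceballos~\cite{ArCe} showed that the systems arising in
this way are \emph{acyclic}. They conjectured the converse, and proved it for
$\min\{n,d\}\le 3$.

Santos~\cite{Santos} showed that the conjecture fails in $\Delta_4\times\Delta_3$.
His proof passes to lozenge tilings through the Cayley trick. It finds a
non-extendable triangulation of $\partial(\Delta_3\times\Delta_2)$ by listing the
tilings of $4\Delta_2$ with a given boundary, and then forces that triangulation
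by means of four tilings of $5\Delta_2$, each of which has to be unique for its
boundary. Oh~\cite[Section~2.3]{Oh} found a counter-example of the least possible
size, $n=d=4$. His proof tabulates the possible matchings in the sixteen faces
$\Delta_2\times\Delta_2$, and checks that both ways of filling in the table violate
the linkage axiom, which triangulations satisfy by a theorem of Oh and
Yoo~\cite{OhYoo}.

Here we reprove both results with a different system, defined by a single rule:
\begin{quote}
On the edge from $a$ to $b$ of the tetrahedron $1234$, write the even permutation
that begins with $b$ and ends with $a$.
\end{quote}
The first and last symbols make this system acyclic, and the parity makes it
non-realizable (Theorem~\ref{thm:main}). The proof uses no tilings, tables or
linkage axiom. Its only outside ingredient is Birkhoff's theorem on doubly
stochastic matrices. Adding symbols and vertices gives counter-examples for all
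$n,d\ge4$, and in particular for $\Delta_4\times\Delta_3$
(Corollary~\ref{coro:all}).

The test that our system fails is a known one: every triangulation of
$\Delta_{n-1}\times\Delta_{n-1}$ contains a perfect matching
(Lemma~\ref{lemma:center}). This is the easiest part of the description of
triangulations in~\cite{OhYoo}, and it is used in~\cite{Oh} to study which
triangulations of the boundary extend. Our contribution is a system to which the
test applies at once. (The counter-example of~\cite[Section~2.3]{Oh} passes it.)
We were led to this system by Santos's idea of using an extra symbol to force one
of the two tilings of a hexagon, in the cyclically symmetric form given to it by
Ceballos, Padrol and Sarmiento~\cite{CPS}. That idea is not needed in the proof.

Section~\ref{sec:prelim} gives the definitions and proves the test.
Section~\ref{sec:false} contains the counter-examples.

\section{Preliminaries}
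\label{sec:prelim}

\subsection{Systems of permutations and their realizations}

Let $\Delta_{m-1}$ be the convex hull of the standard basis of $\mathbb R^m$. We
write $(i,a)$ for the vertex $(e_i,e_a)$ of $\Delta_{n-1}\times\Delta_{d-1}$, where
$i\in[n]$ and $a\in[d]$. Triangulations use only these vertices.

\begin{definition}
A \emph{system of permutations} of $[n]$ on the complete graph $K_d$ assigns to
each ordered pair of distinct vertices $a,b\in[d]$ an ordering $\sigma_{ab}$ of
$[n]$, in such a way that $\sigma_{ba}$ is the reverse of $\sigma_{ab}$.

For distinct $i,j\in[n]$, let $G_{ij}$ be the orientation of $K_d$ in which
$a\to b$ when $i$ precedes $j$ in $\sigma_{ab}$. The system is \emph{acyclic} if no
$G_{ij}$ has a directed cycle.

A triangulation $T$ of $\Delta_{n-1}\times\Delta_{d-1}$ \emph{realizes} the system
if, for all $i\ne j$ and $a\ne b$,
\begin{equation}
\label{eq:realize}
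(i,a)(j,b)\text{ is an edge of }T
\quad\Longleftrightarrow\quad
i\text{ precedes }j\text{ in }\sigma_{ab}.
\end{equation}
\end{definition}

The convention in~\eqref{eq:realize} is that of~\cite[Section~2.2]{Santos}. To pass
to the opposite one, used in~\cite{Oh}, read every permutation backwards. This does
not affect acyclicity.

\subsection{The simplex containing the barycenter}

Birkhoff's theorem~\cite{Birkhoff} states that a non-negative square matrix whose
rows and columns all add up to $1$ is a convex combination of permutation matrices.

\begin{lemma}
\label{lemma:center}
If a system of permutations of $[n]$ on $K_n$ is realized by a triangulation, then
there is a bijection $\pi\colon[n]\to[n]$ such that $\pi(a)$ precedes $\pi(b)$ in
$\sigma_{ab}$ for all $a\ne b$.
\end{lemma}

\begin{proof}
The barycenter $(\frac1n,\dots,\frac1n)$ of $\Delta_{n-1}\times\Delta_{n-1}$ lies in
some simplex $S$ of the triangulation. Write it as a convex combination
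$\sum\lambda_{i,a}(e_i,e_a)$, with $\lambda_{i,a}=0$ unless $(i,a)$ is a vertex of
$S$. Comparing coordinates, every row and column of the matrix $(n\lambda_{i,a})$
adds up to $1$. By Birkhoff's theorem there is a bijection $\pi$ with
$\lambda_{\pi(a),a}>0$ for all $a$. The points $(\pi(a),a)$ are then vertices of
$S$, so every two of them form an edge. Now apply~\eqref{eq:realize}.
\end{proof}

\section{The Acyclic System Conjecture fails for all $n,d\ge4$}
\label{sec:false}

\subsection{A non-realizable acyclic system on the tetrahedron}

Let $n=d=4$. For distinct $a,b\in[4]$, the two orderings of $[4]$ of the form
$b\,{*}\,{*}\,a$ differ by a transposition. Let $\sigma_{ab}$ be the even one.
Reversing four symbols takes two transpositions, so $\sigma_{ba}$ is the reverse of
$\sigma_{ab}$ and we have a system of permutations, which we call $\Sigma$.
Explicitly,
\[
\sigma_{12}=2431,\quad \sigma_{13}=3241,\quad \sigma_{14}=4321,\quad
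\sigma_{23}=3412,\quad \sigma_{24}=4132,\quad \sigma_{34}=4213.
\]

\begin{theorem}
\label{thm:main}
The system $\Sigma$ is acyclic, and no triangulation of $\Delta_3\times\Delta_3$
realizes it.
\end{theorem}

\begin{proof}
Every $\sigma_{ai}$ begins with $i$ and every $\sigma_{jb}$ ends with $j$. Hence $i$
is a sink of $G_{ij}$ and $j$ is a source. Only two other vertices remain, too few
for a directed cycle. So $\Sigma$ is acyclic.

Suppose that $\Sigma$ is realized, and take $\pi$ as in Lemma~\ref{lemma:center}.
Since $a$ comes last in $\sigma_{ab}$, we have $\pi(a)\ne a$ for every $a$. Thus, in
cycle notation, $\pi$ is $(p\,q)(r\,s)$ or $(p\,q\,r\,s)$, where
$\{p,q,r,s\}=[4]$. Either way, $\pi(p)=q$ precedes $\pi(r)=s$ in $\sigma_{pr}$, so
\[
\sigma_{pr}=r\,\pi(p)\,\pi(r)\,p=r\,q\,s\,p.
\]
In the same way,
\begin{align*}
\sigma_{qr}&=r\,\pi(q)\,\pi(r)\,q=r\,p\,s\,q &&\text{if }\pi=(p\,q)(r\,s),\\
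\sigma_{qs}&=s\,\pi(q)\,\pi(s)\,q=s\,r\,p\,q &&\text{if }\pi=(p\,q\,r\,s).
\end{align*}
These orderings are obtained by applying to the symbols of $\sigma_{pr}$ the odd
permutations $(p\,q)$ and $(p\,q\,r\,s)$, respectively. That is impossible, because
all the orderings in $\Sigma$ are even.
\end{proof}

\subsection{Larger products and their $3$-skeleta}

\begin{corollary}
\label{coro:all}
For all $n,d\ge4$ there is an acyclic system of permutations of $[n]$ on $K_d$ that
no triangulation of $\Delta_{n-1}\times\Delta_{d-1}$ realizes.
\end{corollary}

\begin{proof}
An acyclic system of permutations of $[n]$ on $K_d$ can be enlarged in two ways:
\begin{itemize}
\item \emph{A new symbol.} For $a<b$, put $n+1$ at the end of $\sigma_{ab}$ and at
the beginning of $\sigma_{ba}$. Each new graph $G_{i,n+1}$ directs all edges from
the smaller vertex to the larger, and $G_{n+1,i}$ does the opposite.
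\item \emph{A new vertex.} For all $a\in[d]$, put $\sigma_{a,d+1}=12\cdots n$ and let
$\sigma_{d+1,a}$ be its reverse. Then $d+1$ is a sink or a source of each $G_{ij}$.
\end{itemize}
In both cases the new system is acyclic, and a triangulation realizing it would
restrict, on a facet, to one realizing the old system. The statement follows from
Theorem~\ref{thm:main} by induction.
\end{proof}

For example, appending the symbol $5$ to the six permutations displayed above gives
a counter-example in $\Delta_4\times\Delta_3$. We finish with the geometric form in
which the result is announced in~\cite{Santos}.

\begin{corollary}
For all $n,d\ge4$, some triangulation of the $3$-skeleton of
$\Delta_{n-1}\times\Delta_{d-1}$ does not extend to the whole polytope.
\end{corollary}

\begin{proof}
Take the system of Corollary~\ref{coro:all} and cut each square face along the
diagonal prescribed by~\eqref{eq:realize}. No triangulation of the polytope has
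these diagonals, so it suffices to extend them to each $3$-face. These faces are
tetrahedra, which need no subdivision, and triangular prisms. In a prism
$\{i,j,k\}\times\{a,b\}$, with $i,j,k$ appearing in this order in $\sigma_{ab}$, the
prescribed diagonals are those of the staircase triangulation
\[
\{ia,ib,jb,kb\},\qquad \{ia,ja,jb,kb\},\qquad \{ia,ja,ka,kb\},
\]
where $ia$ stands for $(i,a)$. In a prism $\{i,j\}\times\{a,b,c\}$, the acyclic graph
$G_{ij}$ orders $a,b,c$ linearly, and the same construction applies with the factors
exchanged.
\end{proof}

\end{document}
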